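\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}
\newtheorem{Remark}[Theo]{Remark}

\begin{document}

\title{The Golod-Shafarevich Equality by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McLeman's Golod-Shafarevich equality identifies the error term in the
Golod-Shafarevich inequality for an analytic pro-$p$-group. Its
original proof quotes an exact sequence from the Fox calculus, a
theorem of Jennings, and a growth theorem of Lazard. We give a short
proof which quotes none of these. The main step counts the dimension
of a truncated group algebra twice, from above with group elements and
from below with functions on the group. As an application, we raise
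McLeman's lower bound for the order of a group of Zassenhaus type
$(3,7)$ from $p^{23}$ to $p^{41}$.
\end{abstract}
\maketitle

\section{Introduction}

The Golod-Shafarevich inequality (\cite{GS64}, \cite{Vi65}) says that
a pro-$p$-group cannot be finite, or even analytic, if its relations
are too few or too deep. McLeman (\cite{Mc09}, Theorem 6) sharpened it
to an equality involving the dimension factors of the group and the
kernels of a sequence of Jacobian maps. He deduces this from three
imported results: the exactness of a truncated Fox sequence, Jennings'
product formula (\cite{Je41}), and Lazard's theorem on the growth of
the group algebra of an analytic group (\cite{La65}). A concise
treatment of the first has since been given by Anick and Dicks
(\cite{AD15}), who also record the analogous equality for graded
algebras. Most of the difficulty lies in the other two. Jennings'
formula is usually proved by reordering products with commutator and
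$p$-th power identities, or through restricted enveloping algebras
(\cite{Qu68}; \cite{DDMS}, Chapters 11 and 12), and Lazard's theorem
belongs to the structure theory of analytic groups.

In Section \ref{equality} we prove the full equality (Theorem
\ref{main}) directly from the definitions. The Fox sequence is reduced
to one application of rank-nullity. Jennings' formula comes from an
upper and a lower bound for the same dimension. The lower bound uses
functions on the group, and since functions commute, nothing ever has
to be reordered. Lazard's theorem is replaced by the observation that
the $p$-th power map has derivative $p$ at the identity. No commutator,
Lie algebra or uniform subgroup appears in the proof. Section
\ref{quadim}, which is not needed for the main theorem, gives a
shorter route to a stronger form of McLeman's application to
$p$-tower groups.

Several of the ideas have earlier sources. The rank-nullity step is the
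classical argument of Golod, Shafarevich and Vinberg, and is a
truncated version of the cokernel computation in \cite{AD15}, Sections
2 and 5. The spanning set in the upper bound is that of Jennings. The
functions in the lower bound are the polynomial maps of Passi
(\cite{Pa68}), and the diagonal map with which we multiply them is also
the basis of Quillen's approach (\cite{Qu68}). Their product rule, and
their description in coordinates in characteristic zero, can be found
in \cite{MPTY}, Sections 2 and 4. The volume of the set of $p$-th
powers was used to bound an index by Klopsch and Snopce (\cite{KS14}).
Our contribution is the two-sided count, together with the observation
that these few tools suffice.

\section{Background}

We recall the invariants which appear in the equality. Let $G$ be a
finitely generated pro-$p$-group, let $\Lambda=\F_p[[G]]$ be its
completed group algebra, and let $I$ be the augmentation ideal, with
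$I^n=\Lambda$ for $n\leq 0$. Each $I^n$ is open, so $\Lambda/I^n$ is a
finite algebra spanned by the image of $G$.

\begin{Defn}
The $n$-th \emph{dimension subgroup} of $G$ is the open normal
subgroup $G_n=\{g\in G\mid g-1\in I^n\}$. We put
\begin{align*}
a_n=\log_p|G_n/G_{n+1}|,\qquad b_n=\dim_{\F_p}I^n/I^{n+1},\qquad
c_n=\dim_{\F_p}\Lambda/I^n,
\end{align*}
and
\begin{align*}
H(t)=\sum_{n=0}^\infty b_nt^n,\qquad P_n(t)=\frac{1-t^n}{1-t^{np}}.
\end{align*}
\end{Defn}

The identity $gh-1=(g-1)+(h-1)+(g-1)(h-1)$ shows that
\begin{equation}\label{embed}
G_n/G_{n+1}\longrightarrow I^n/I^{n+1},\qquad g\longmapsto g-1,
\end{equation}
is an injective homomorphism. In particular $G_n/G_{n+1}$ is an
$\F_p$-vector space of dimension $a_n$. Also, every open normal
subgroup $U$ contains $G_n$ for large $n$, because the augmentation
ideal of the finite $p$-group $G/U$ is nilpotent (\cite{Ko02}, Lemma
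7.9).

Now fix a presentation of $G$ by a free pro-$p$-group $F$ on
$\sigma_1,\ldots,\sigma_d$ and non-trivial relations
$\rho_1,\ldots,\rho_r$. As in \cite{Mc09}, the presentation is finite,
which is no restriction for analytic groups. Setting $\sigma_j=1+x_j$
identifies $\F_p[[F]]$ with the ring $A$ of power series over $\F_p$ in
non-commuting variables $x_1,\ldots,x_d$. Then $\Lambda=A/N$, where $N$
is the closed two-sided ideal generated by the series $f_i=\rho_i-1$,
and $I$ is the image of $M=(x_1,\ldots,x_d)$ (\cite{Ko02}, Chapter 7).
The \emph{level} $v_i$ of $\rho_i$ is the lowest degree of a term of
$f_i$. Let $r_k$ be the number of relations of level $k$, and put
\begin{align*}
Z(t)=\sum_{k\geq 1}r_kt^k-dt+1.
\end{align*}
The presentations in \cite{Mc09} are minimal, so that $r_1=0$, but we
will not need minimality.

\begin{Defn}
Write $f_i=\sum_j f_{ij}x_j$ by sorting monomials according to their
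last letter. The Fox derivatives $f_{ij}=\partial f_i/\partial x_j$ lie
in $M^{v_i-1}$, so for $n\geq 1$ they define a \emph{Jacobian map}
\begin{align*}
J_n:\bigoplus_{i=1}^r\Lambda/I^{n-v_i}\longrightarrow
(\Lambda/I^{n-1})^d,\qquad
(\xi_i)_i\longmapsto\Big(\sum_{i=1}^r\xi_if_{ij}\Big)_j.
\end{align*}
We put $e_n=\dim_{\F_p}\ker J_n$. Note that $c_1=1$ and $e_1=0$.
\end{Defn}

Finally, $G$ is \emph{analytic} of dimension $D$ if it is a
$D$-dimensional Lie group over $\Q_p$. We will use two facts of
$p$-adic calculus about analytic maps between open subsets of $\Q_p^D$,
namely the inverse function theorem and the change of variables formula
(\cite{Ig00}, Chapter 2 and Section 7.4). Such a map is injective near
any point where its Jacobian determinant is non-zero. If it is
injective and its Jacobian determinant has constant absolute value
$\delta>0$, then it multiplies volumes by $\delta$.

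\section{The Golod-Shafarevich Equality}\label{equality}

We first express $e_n$ in terms of the $c_n$, then express $c_n$ in
terms of the $a_n$, and finally bound the $a_n$.

\begin{Lemma}\label{rank}
For all $n\geq 1$, we have $c_n-dc_{n-1}+\sum_k r_kc_{n-k}=1+e_n$.
\end{Lemma}
\begin{proof}
Let bars denote images in $A/M^n$. The map
$(\eta_j)\mapsto\sum\eta_jx_j$ is a linear isomorphism
$(A/M^{n-1})^d\to\bar M$, and it carries the tuples with entries in $N$
onto $\bar N\bar M$. It therefore identifies the target of $J_n$ with
$\bar M/\bar N\bar M$, and $J_n$ itself with
$(\xi_i)\mapsto\sum\xi_if_i$. Since $\bar A=\F_p+\bar M$, we have
\begin{align*}
\bar N=\sum_i\bar Af_i\bar A=\sum_i\bar Af_i+\bar N\bar M,
\end{align*}
so the cokernel of $J_n$ is $\bar M/\bar N=I/I^n$. Rank-nullity now
gives $\sum_ic_{n-v_i}-e_n=dc_{n-1}-(c_n-1)$.
\end{proof}

The next step is the main one.

\begin{Theo}[Jennings' formula]\label{count}
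For any finitely generated pro-$p$-group $G$, we have
$H(t)=\prod_{k=1}^\infty P_k(t)^{-a_k}$ in $\Z[[t]]$.
\end{Theo}
\begin{proof}
Fix $n\geq 1$. For each $k<n$, choose elements of $G_k$ representing a
basis of $G_k/G_{k+1}$, and give them weight $k$. List all of these as
$g_1,\ldots,g_s$, with weights $w_1\leq\cdots\leq w_s$, so that
$|G/G_n|=p^s$. For $\alpha\in\{0,\ldots,p-1\}^s$, put
$w(\alpha)=\sum\alpha_iw_i$. We will show that
\begin{equation}\label{cn}
c_n=\#\{\alpha\mid w(\alpha)<n\}.
\end{equation}
Since $\sum_\alpha t^{w(\alpha)}=\prod_{k<n}P_k(t)^{-a_k}$, this says
that the first $n$ coefficients of the two series in the theorem have
the same sum. As $n$ is arbitrary, that is enough.

\emph{Upper bound.} The products $g_1^{\alpha_1}\cdots g_s^{\alpha_s}$
represent all elements of $G/G_n$, so they span $\Lambda/I^n$. Writing
$g_i=1+(g_i-1)$ and expanding, we see that the products
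$(g_1-1)^{\alpha_1}\cdots(g_s-1)^{\alpha_s}$ also span. Those with
$w(\alpha)\geq n$ lie in $I^n$, which proves $\leq$ in \eqref{cn}.

\emph{Lower bound.} Let $V_k$ be the space of linear forms on
$\Lambda/I^{k+1}$, regarded as functions $G\to\F_p$. These spaces
increase with $k$, starting from the constants, and $\dim V_k=c_{k+1}$.
Under pointwise multiplication,
\begin{equation}\label{product}
V_kV_m\subset V_{k+m}.
\end{equation}
Indeed, $g\mapsto g\otimes g$ extends to an algebra homomorphism
$\Lambda\to\Lambda/I^{k+1}\otimes\Lambda/I^{m+1}$. It sends $g-1$ to
$(g-1)\otimes g+1\otimes(g-1)$, so it sends $I$ into the image of
$I\otimes\Lambda+\Lambda\otimes I$, and therefore kills $I^{k+m+1}$.
For $u\in V_k$ and $u'\in V_m$, composing it with $u\otimes u'$ gives a
linear form on $\Lambda/I^{k+m+1}$ with value $u(g)u'(g)$ at $g$.

By \eqref{embed}, the elements $g_j-1$ with $w_j=k$ are linearly
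independent modulo $I^{k+1}$. We may therefore choose $u_i\in V_{w_i}$
such that $u_i(g_j-1)=\delta_{ij}$ whenever $w_j=w_i$. These functions
define a map
\begin{align*}
(u_1,\ldots,u_s):G/G_n\longrightarrow\F_p^s.
\end{align*}
If $g\in G$ and $h\in G_k\setminus G_{k+1}$ with $k<n$, then
$gh-g\equiv h-1$ modulo $I^{k+1}$. So the differences
$u_i(gh)-u_i(g)=u_i(h-1)$ with $w_i=k$ are the coordinates of $h$ in
$G_k/G_{k+1}$, and are not all zero. Thus the map is injective, and
since $|G/G_n|=p^s$, it is bijective.

Monomials with all exponents less than $p$ are linearly independent as
functions on $\F_p^s$. Hence the functions
$u_1^{\alpha_1}\cdots u_s^{\alpha_s}$ are linearly independent on $G$.
By \eqref{product}, those with $w(\alpha)<n$ lie in $V_{n-1}$, which
has dimension $c_n$. This proves $\geq$ in \eqref{cn}.
\end{proof}

Analyticity is needed only for convergence, and enters through the
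following bound.

\begin{Lemma}\label{volume}
If $G$ is analytic of dimension $D$, then $a_n\leq D$ for all large
$n$.
\end{Lemma}
\begin{proof}
Measure volumes in a chart centered at the identity. In this chart the
group law is $xy=x+y+(\text{terms of degree}\geq 2)$. So the derivative
of $y\mapsto xy$ at $x=y=0$ is the identity, and the derivative of
$y\mapsto y^p$ at $0$ is multiplication by $p$. Near the origin, the
two Jacobian determinants thus have constant absolute values $1$ and
$p^{-D}$. Hence on a small enough open normal subgroup $U$, left
translations by elements of $U$ preserve volume, while the $p$-th power
map is injective and multiplies volume by $p^{-D}$. For large $n$ we
have $G_n\subset U$, and by \eqref{embed} the $p$-th power map sends
$G_n$ into $G_{n+1}$. Therefore
\[
p^{-a_n}\vol(G_n)=\vol(G_{n+1})\geq p^{-D}\vol(G_n).\qedhere
\]
\end{proof}

We can now prove McLeman's theorem. In the quotient below, the common
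factor $t$ is understood to be cancelled, so that the denominator has
constant term $c_1=1$.

\begin{Theo}[The Golod-Shafarevich Equality]\label{main}
For any finite presentation of a pro-$p$-group $G$, we have
\begin{align*}
\sum_{k\geq 1}r_kt^k-dt+1=\prod_{n=1}^\infty P_n(t)^{a_n}
+\frac{\sum_{n=1}^\infty e_nt^n}{\sum_{n=1}^\infty c_nt^n}
\end{align*}
in $\Z[[t]]$. If $G$ is analytic, then for every real $t$ with
$0\leq t<1$ the product and both series converge, and the equality
holds at $t$.
\end{Theo}
\begin{proof}
Put $C(t)=\sum c_nt^n$ and $E(t)=\sum e_nt^n$. Lemma \ref{rank} and the
relation $c_n=b_0+\cdots+b_{n-1}$ give
\begin{equation}\label{series}
Z(t)C(t)=\frac{t}{1-t}+E(t),\qquad C(t)=\frac{t}{1-t}\,H(t).
\end{equation}
Dividing, we get $Z=1/H+E/C$, which by Theorem \ref{count} is the
formal identity.

If $G$ is analytic, the $a_n$ are bounded by Lemma \ref{volume}, so
\begin{align*}
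\prod_{n=1}^\infty P_n(t)^{-a_n}
=\prod_{n=1}^\infty\big(1+t^n+\cdots+t^{(p-1)n}\big)^{a_n}
\end{align*}
converges for $0\leq t<1$. All coefficients are non-negative, so the
product may be multiplied out, and $H(t)$ converges to the same value,
which is at least $1$. As $Z$ is a polynomial, \eqref{series} shows
that $C(t)$ and $E(t)$ converge too. The same division is then valid at
$t$.
\end{proof}

\begin{Remark}
Since $e_n\geq 0$, we recover the inequality $Z(t)>0$ on $[0,1)$ for
analytic groups. Note also that $Z=1/H+E/C$ follows from Lemma
\ref{rank} alone. Given that lemma, the formal equality is therefore
equivalent to Jennings' formula, so some argument for Theorem
\ref{count} cannot be avoided.
\end{Remark}

\section{Quadratic Imaginary Number Fields}\label{quadim}

Let $p$ be odd, and consider a quadratic imaginary field whose class
group has $p$-rank two. The Galois group of its $p$-class field tower
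has two generators and two relations. If this group is finite, then by
work of Koch and Venkov the levels of the relations are $(3,3)$,
$(3,5)$ or $(3,7)$ (see \cite{Mc09}, Theorem 9). This pair is called
the \emph{Zassenhaus type}. Whether the last type occurs is recorded as
unknown in \cite{AP26}. For $p>7$, McLeman (\cite{Mc09}, Theorem 16)
showed that a group of type $(3,7)$ with abelianization of type
$(p^a,p^b)$ has order at least $p^{21+a+b}$. He combined Labute's
results on one-relator groups with an optimization over real values of
$t$. Comparing coefficients in the formal equality takes less work and
gives more.

In this section $p\geq 5$, and $G$ is presented by two generators and
two relations $\rho_1,\rho_2$ of levels $3$ and $7$. Thus
$Z=1-2t+t^3+t^7$, and \eqref{series} gives
\begin{equation}\label{ZH}
Z(t)H(t)=1+\sum_{n=1}^\infty(e_{n+1}-e_n)t^n.
\end{equation}

\begin{Lemma}\label{vanish}
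We have $e_n=0$ for $n\leq 7$.
\end{Lemma}
\begin{proof}
Write $x,y$ for $x_1,x_2$. For the free group $F$, the series $H$ is
$(1-2t)^{-1}$, which is congruent to
$(1-t)^{-2}(1-t^2)^{-1}(1-t^3)^{-2}$ modulo $t^4$. Since $p\geq 5$,
Theorem \ref{count} gives $a_3(F)=2$. The image of $F_3/F_4$ under
\eqref{embed} is therefore spanned by the images
\begin{align*}
xxy-2xyx+yxx\qquad\text{and}\qquad xyy-2yxy+yyx
\end{align*}
of $[\sigma_1,[\sigma_1,\sigma_2]]$ and
$[[\sigma_1,\sigma_2],\sigma_2]$. So the alphabetically first word
$\omega$ in the cubic part of $f_1$ is $xxy$ or $xyy$.

In $I^n/I^{n+1}$, a word of length $n$ containing $\omega$ is a linear
combination of alphabetically later words. Hence $b_n\leq q_n$, where
$q_n$ is the number of words of length $n$ avoiding $\omega$. As
$\omega$ cannot overlap itself, $q_n=2q_{n-1}-q_{n-3}$ for $n\geq 1$,
so $\sum q_nt^n=(1-2t+t^3)^{-1}\equiv 1/Z$ modulo $t^7$. If there were
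a least $n\leq 6$ with $e_{n+1}>0$, then \eqref{ZH} would give
$b_n=q_n+e_{n+1}>q_n$, a contradiction.
\end{proof}

\begin{Theo}\label{order}
Let $p\geq 5$, and let $G$ be a pro-$p$-group of Zassenhaus type
$(3,7)$. Then $|[G,G]|\geq p^{39}$. In particular, if the
abelianization of $G$ has type $(p^a,p^b)$ with $1\leq a\leq b$, then
$|G|\geq p^{39+a+b}\geq p^{41}$.
\end{Theo}
\begin{proof}
Every series in $1+t\Z[[t]]$ is uniquely of the form
$\prod(1-t^n)^{-z_n}$ with $z_n\in\Z$, and its class modulo $t^{14}$
determines $z_1,\ldots,z_{13}$. We take $z_n$ to be the exponents of
$1/Z$. They are found from $-tZ'/Z=\sum\lambda_nt^n$ and
$\lambda_n=\sum_{k\mid n}kz_k$:
\begin{center}
\begin{tabular}{|c|*{13}{c|}}\hline
$n$&1&2&3&4&5&6&7&8&9&10&11&12&13\\\hline
$\lambda_n$&2&4&5&8&12&19&23&32&41&54&68&83&93\\\hline
$z_n$&2&1&1&1&2&2&3&3&4&4&6&5&7\\\hline
\end{tabular}
\end{center}
By Theorem \ref{count}, the exponents of $H$ are $a_n-a_{n/p}$, where
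$a_{n/p}=0$ unless $p\mid n$. By Lemma \ref{vanish}, the sum in
\eqref{ZH} has no terms of degree below $7$, so
$ZH\equiv\prod_{n\leq 13}(1-t^n)^{-(e_{n+1}-e_n)}$ modulo $t^{14}$.
Comparing exponents,
\begin{align*}
a_n-a_{n/p}=z_n+e_{n+1}-e_n\qquad(1\leq n\leq 13).
\end{align*}
Let $m=\lfloor 13/p\rfloor+1$. Summing over $n$ gives
\begin{align*}
\log_p|G_m/G_{14}|=\sum_{n=m}^{13}a_n=41+e_{14}\geq 41.
\end{align*}
For $g\in G_m$ we have $g^p-1=(g-1)^p\in I^{14}$, so $G_m/G_{14}$ has
exponent $p$. Its image in the $2$-generated abelian group
$(G/G_{14})^{\mathrm{ab}}$ thus has order at most $p^2$. It follows
that the commutator subgroup of $G/G_{14}$, and hence that of $G$, has
order at least $p^{39}$.
\end{proof}

\section{Concluding Remarks}

Because the two bounds in the proof of Theorem \ref{count} agree, the
products $\prod(g_i-1)^{\alpha_i}$ with $w(\alpha)<n$ form a basis of
$\Lambda/I^n$, so the argument also recovers the Jennings basis. It
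does not give the description of $G_n$ by commutators and $p$-th powers
due to Jennings and Lazard, but the equality makes no use of that
description.

The numbers $z_1,\ldots,z_{13}$ above are the first thirteen terms of
the candidate sequence of dimension factors found by McLeman and Puzio
(\cite{Mc09}, Example 18). For $p>13$, the proof of Theorem \ref{order}
shows that a group of type $(3,7)$ begins with these dimension factors
exactly when $e_n=0$ for all $n\leq 14$. It leaves open whether such a
group can be finite.

\end{document}
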